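\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{dsfont,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\chf{{\mathds 1}}
\newcommand\pp{\mathfrak p}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\OO{{\mathcal O}}
\newcommand\MM{{\mathcal M}}
\newcommand\NN{{\mathcal N}}
\newcommand\A{{\mathcal A}}
\newcommand\HH{{\mathcal H}}
\newcommand\LL{{\mathcal L}}
\newcommand\gal{\mathcal G}
\newcommand\eps{\varepsilon}
\newcommand\Var{\operatorname{Var}}
\newcommand\Li{\operatorname{Li}}
\newcommand\re{\operatorname{Re}}
\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}

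\begin{document}

\title[Bost-Connes systems and maximal abelian subalgebras]{Bost-Connes systems, maximal abelian subalgebras, and zeros of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the factor defined by the KMS$_\beta$-state, $0<\beta\le1$, of the Bost-Connes system of a global field, together with the maximal abelian subalgebra generated by the group of ideals, and we classify these inclusions up to isomorphism. Two of them are isomorphic if and only if the underlying actions are measurably conjugate, and this happens if and only if the primes can be matched so that norms and Frobenius elements agree up to a square summable error. It follows that a number field is determined by a single such inclusion with its time evolution, and also by the corresponding data for its Hecke von Neumann algebra.

Without the time evolution the answer is governed by zeros of $L$-functions. For function fields there is a second critical temperature: the inclusion determines the field for $\beta\le1/2$, while for $1/2<\beta\le1$ it remembers exactly the constant field and the abelianized Galois group. For number fields the abelianized Galois group is a complete invariant at $\beta=1$, the zeros with real part greater than $(1+\beta)/2$ are invariants for every $\beta$, and the generalized Riemann hypothesis holds if and only if for every $\beta$ the inclusion is isomorphic to that of a random model of the primes.
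\end{abstract}


\maketitle

\section*{Introduction}

The quantum statistical mechanical system of Bost and Connes \cite{BC} has been extended to all number fields \cite{HP,LLN} and to function fields, see \cite{NR}. Laca, Neshveyev and Trifkovi\'c \cite{LNT} identified the Hecke algebra of the totally positive affine group of a number field $K$ with a corner of the Bost-Connes algebra $A_K$, made the construction functorial, and asked whether it distinguishes fields. It does. Following the work of Cornelissen and Marcolli \cite{CM}, it was shown in \cite{CLMS,CdSLMS} that the topological action of the ideals underlying $A_K$ determines $K$, and Kubota and Takeishi \cite{KT} recovered this action from the C$^*$-algebra. These results are topological, and they rest on the adeles with vanishing components, which form a null set for every equilibrium state at positive temperature. At the level of von Neumann algebras the known results point the other way. For every number field and every $\beta\in(0,1]$ the unique KMS$_\beta$-state generates the injective factor of type III$_1$ \cite{Nes}, and there is only one such factor~\cite{Haa}.

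In this paper we determine how much arithmetic is retained by one equilibrium state in the high temperature phase. Since the factor alone knows nothing, some structure has to be kept. We keep the commutative algebra generated by the isometries that implement the ideals, but not the isometries themselves, nor the Galois action, nor the algebra of functions on the adelic space. After dilation this is a maximal abelian subalgebra $\A$ of a factor $\MM$. Neshveyev and St{\o}rmer \cite{NS} studied subalgebras of this form for probability measure preserving actions of abelian groups, and asked whether a weakly mixing action is determined by its subalgebra. Our main result, Theorem~\ref{tmain}, is a rigidity theorem of this kind for the nonsingular actions of Bost-Connes type. It says that two inclusions $\A\subset\MM$ are isomorphic if and only if the actions are conjugate, and it gives a complete invariant: the abelianized Galois group together with the sequences $\chi(\pp)N(\pp)^{-\beta/2}$, where $\chi$ runs over its characters, taken modulo $\ell^2$ and up to a common rearrangement of the primes.

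The first application is in Section~\ref{sfields}. In Theorem~\ref{tnumber} we show that for any one value of $\beta\in(0,1]$ the inclusion and its time evolution determine a number field. The theorem covers corners, so it also applies to the von Neumann algebra of the Hecke pair of \cite{LNT}. For function fields we find a new phase transition, at a temperature where the KMS-simplex does not change. By Theorem~\ref{tfunction} the inclusion alone determines the field if $\beta\le1/2$, whereas for $\beta>1/2$ it depends only on the constant field and the abelianized Galois group. The value $1/2$ comes from Weil's Riemann hypothesis for curves.

The second application is in Section~\ref{szeros}, where we treat number fields without the time evolution. Theorem~\ref{ttwo} shows that at $\beta=1$ the inclusions are classified by the abelianized Galois group, and that zeros of $L$-functions off the critical line become invariants as $\beta$ decreases. In Theorem~\ref{tgrh} we compare the Bost-Connes system with a random system that contains no information on the primes. The two inclusions are isomorphic for $\beta>2\Theta-1$ and are not isomorphic for $\beta<2\Theta-1$, where $\Theta$ is the supremum of the real parts of the zeros. Thus the generalized Riemann hypothesis is equivalent to an isomorphism statement for inclusions of von Neumann algebras. We do not prove any case of the hypothesis.

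Our starting point, the measure class defined by the $\A$-bimodule $L^2(\MM)$, is the invariant used in \cite{NS}. The difficulty is that an isomorphism of inclusions gives only a measurable map between two infinite dimensional tori, with no apparent relation to their coordinates or group structures. We recover the coordinates by combining Kakutani's theorem on product measures \cite{Kak}, a spectral gap argument, and an analogue for the circle of the theorem of Friedgut, Kalai and Naor \cite{FKN}. That small displacements of the primes do not move the zeros of an Euler product was observed by Grosswald and Schnitzer \cite{GS}, and our random system is a variant of Cram\'er's model \cite{Cr}.

\bigskip

\section{Measure-theoretic preliminaries}\label{sprelim}

Consider a countable set $P$, numbers $r_p\in(0,1)$, $p\in P$, tending to zero, a second countable abelian profinite group $G$, and elements $g_p\in G$. Call $B\subset P$ \emph{thin} if $\sum_{p\in B}r_p^2<\infty$, and write $\chi_p=\chi(g_p)$ for $\chi\in\hat G$. We say that $(P,r,G,g)$ is a \emph{prime system} if $P$ is not thin and, for every $\chi\ne1$, the set $\{p\mid\chi_p\ne1\}$ is not thin.

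Let $J$ be the free abelian group on $P$, written multiplicatively, and let $J^+$ be the submonoid generated by $P$. Put
$$
X=G\times\{n\in\Z^P\mid n_p\ge0\ \hbox{for all but finitely many}\ p\}\ \supset\ Y=G\times\Z_{\ge0}^P.
$$
The group $J$ acts on $X$ by $p(\gamma,n)=(\gamma g_p^{-1},n+\delta_p)$. Let $\mu$ be the product of the normalized Haar measure on $G$ and of the measures on $\Z$ with weights $(1-r_p^2)r_p^{2n}$. Then $\mu(Y)=1$ and $\mu(p\,\cdot)=r_p^2\mu$.

For an open subgroup $U\subset G$ let $X_U\subset X$ be the set of points with $\gamma\in U$, and let $J_U$ be the kernel of the surjection $J\to G/U$, $p\mapsto g_pU$. The $J$-space $X$ is induced from the $J_U$-space $X_U$. We put
$$
\MM_U=L^\infty(X_U,\mu)\rtimes J_U,\qquad \A_U=\{u_a\mid a\in J_U\}'',\qquad \NN_U=e\MM_Ue,
$$
where $u_a$ are the canonical unitaries and $e=\chf_{Y\cap X_U}$. We denote by $\HH_U\subset\NN_U$ the $\sigma$-weakly closed linear span of the isometries $u_ae$, $a\in J_U\cap J^+$. The subscript is omitted when $U=G$. Note that $\MM_U=\chf_{X_U}\MM\chf_{X_U}$. By an isomorphism of pairs we mean an isomorphism of von Neumann algebras that maps one distinguished subalgebra onto the other.

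\smallskip

The main example comes from a global field $K$ and a number $\beta\in(0,1]$. Let $P$ be the set of nonarchimedean places, $r_\pp=N(\pp)^{-\beta/2}$, $G=\gal(K^{ab}/K)$, and let $g_\pp$ be the image of a uniformizer $\varpi_\pp$ under the Artin map. This is a prime system by the Chebotarev density theorem. The map $(\gamma,n)\mapsto(\gamma,(\varpi_\pp^{n_\pp})_\pp)$ identifies $X$ with a conull subset of $\gal(K^{ab}/K)\times_{\hat\OO^*}{\mathbb A}_{K,f}$, and $\mu$ with the measure that defines the unique KMS$_\beta$-state of the Bost-Connes system \cite{LLN,NR}. Thus $\NN$ is the factor generated by $A_K$ in this state. The action of $J$ is ergodic, so $\A$ is maximal abelian in~$\MM$. We write $(\MM_{K,\beta},\A_{K,\beta})$ for this pair. The time evolution is the action $\sigma$ of $\R$ that fixes $L^\infty(X,\mu)$ and satisfies $\sigma_t(u_a)=N(a)^{it}u_a$.

If $K$ is a number field with narrow Hilbert class field $H_+(K)$, take $U=\gal(K^{ab}/H_+(K))$ and $\beta=1$. By \cite[Theorems~2.4 and~2.5]{LNT}, $\NN_U$ is then the von Neumann algebra of the Hecke pair
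$$
\begin{pmatrix}1&\OO\\0&\OO^*_+\end{pmatrix}\subset\begin{pmatrix}1&K\\0&K^*_+\end{pmatrix}.
$$
The isometries spanning $\HH_U$ are normalized double cosets of diagonal matrices.

\begin{lemma}\label{ldilate}
Any isomorphism $(\NN_U,\HH_U)\to(\NN'_{U'},\HH'_{U'})$ of pairs defined by two prime systems extends to an isomorphism $(\MM_U,\A_U)\to(\MM'_{U'},\A'_{U'})$. For systems defined by global fields, the extension intertwines the time evolutions if the original isomorphism does.
\end{lemma}

\bp The projections $u_a^*eu_a$, $a\in J_U\cap J^+$, increase to $1$. Hence the $\sigma$-weakly continuous map $x\mapsto xe$ is isometric on $\A_U$, and so its image is $\sigma$-weakly closed. It follows that every element of $\HH_U$ equals $xe$ for a unique $x\in\A_U$. If $xe$ is an isometry in $\NN_U$, then $\|x\|=1$ and $e(1-x^*x)e=0$, so $x$ is unitary. These unitaries form a semigroup $S$ that generates $\A_U$, and the given isomorphism $\theta$ induces an isomorphism $\theta\colon S\to S'$.

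Represent $\MM_U$ and $\MM'_{U'}$ faithfully, with infinite multiplicity, on separable Hilbert spaces. Then $\theta$ is implemented by a unitary $T$ from the range of $e$ onto that of $e'$. For $x,y\in S$ and $\xi,\zeta$ in the range of $e$ we have $(x^*\xi,y^*\zeta)=(y\xi,x\zeta)$. Therefore $x^*\xi\mapsto\theta(x)^*T\xi$ extends $T$ to a unitary between the whole spaces, and $TxT^*=\theta(x)$ for $x\in S$. Since $\MM_U$ is generated by $\NN_U$ and $S$, this gives the extension. Its equivariance can be checked on these generators, where it is clear.
\ep

We now describe the measures that will appear as spectral measures of $J$. Identify $\hat J$ with $Z=\T^P$, write $z^a$ for the value of $z\in Z$ at $a\in J$, and let $m$ be the normalized Haar measure on $Z$. We regard $\hat G$ as a subgroup of $Z$ via $\chi\mapsto(\chi_p)_p$. For $y,z\in Z$ put
$$
d\nu_z(w)=\prod_p\frac{1-r_p^2}{|1-r_p\bar z_pw_p|^2}\,dw_p,\qquad d(y,z)^2=\sum_pr_p^2|y_p-z_p|^2,
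$$
and write $y\sim z$ if $d(y,z)<\infty$. Distinct elements of $\hat G$ are inequivalent. With respect to $\nu_z$ the coordinates $w_p$ are independent, with means $r_pz_p$. Their densities are bounded above and below by positive constants depending only on $\rho=\max_pr_p<1$. In this section $C$ denotes such a constant.

\begin{lemma}\label{lkak}
If $y\not\sim z$, then $\nu_y$ and $\nu_z$ are mutually singular. If $d=d(y,z)<\infty$, then they are equivalent, and $R_{y,z}=\log(d\nu_y/d\nu_z)$ satisfies, with respect to $\nu_z$,
$$
\int e^{R_{y,z}/2}\le e^{-d^2/C},\quad \|R_{y,z}\|_4\le C(d+d^2),\quad \Var(R_{y,z}-\ell_{y,z})\le C\sum_pr_p^4|y_p-z_p|^2,
$$
where $\ell_{y,z}(w)=2\re\sum_pr_p(\bar y_p-\bar z_p)(w_p-r_pz_p)$.
\end{lemma}

\bp Put $d_p=r_p|y_p-z_p|$. The logarithm of the ratio of the $p$th densities is
$$
T_p=2\re\sum_{j\ge1}\frac{r_p^j}{j}(\bar y_p^j-\bar z_p^j)w_p^j.
$$
We have $|T_p|\le Cd_p$, and the terms with $j\ge2$ contribute at most $Cr_pd_p$. The first Fourier coefficients of the two densities differ by $d_p$ in absolute value, so the Hellinger distance between them lies between $d_p/C$ and $Cd_p$. Kakutani's theorem \cite{Kak} now gives the dichotomy, the formula $R_{y,z}=\sum_pT_p$ and the first estimate. Since $e^{T_p}$ has mean one, the mean of $T_p$ is $O(d_p^2)$. The other two estimates follow by independence.
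\ep

Let $\eta$ be the law of a pair $(z,w)$, where $z$ has law $m$ and, given $z$, the point $w$ has law $\nu_z$. This is a product measure on $(\T^2)^P$, and it is invariant under the flip. The following lemma uses only that $r_p\le\rho$, so it also applies to subsets of $P$, and with $r_p^2$ in place of $r_p$.

\begin{lemma}\label{lgap}
We have:
\enu{i} if $f$ and $g$ are square integrable Hilbert space valued functions on $Z$, then
$$
(1-\rho^2)\Var f\le\int\|f(z)-g(w)\|^2d\eta;
$$
in particular, for maps $f$ and $g$ into a countable set,
$$
(m\times m)\{f(z)\ne f(y)\}\le\frac{2}{1-\rho^2}\,\eta\{f(z)\ne g(w)\};
$$
{\rm(ii)} if $f_n,g_n$ are measurable complex functions on $Z$ and the sequence $f_n(z)-g_n(w)$ is bounded in probability with respect to $\eta$, then $f_n-g_n$ is bounded in probability with respect to~$m$.
\end{lemma}

\bp For $a\ne1$ the conditional expectation of $z^a$ given $w$ is $w^a$ times a number in $(0,\rho]$. This gives the first inequality, and the second follows by identifying the countable set with an orthonormal basis.

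In (ii) we may assume that the functions are real. Given $\eps>0$, choose $t$ such that $\eta\{|f_n(z)-g_n(w)|>t\}<\eps$ for all $n$. For a suitable translate of the partition of $\R$ into intervals of length $t/\eps$, the numbers $f_n(z)$ and $g_n(w)$ lie in different intervals with probability at most $2\eps$. By (i) one of the intervals contains $f_n$ with probability at least $1-C\eps$. It then contains $g_n$ with probability at least $1-(C+2)\eps$.
\ep

Denote by $\LL$ the linear span of the functions $1$, $w_p$ and $\bar w_p$, $p\in P$. The next result is the analogue of \cite{FKN} that we need.

\begin{lemma}\label{lfkn}
Let $z\in Z$, $\ell_n\in\LL$ and $\delta>0$. Assume that
$\liminf_n\nu_z\{||\ell_n|-1|<\eps\}\ge\delta$ for every $\eps>0$. Then the distance in $L^2(\nu_z)$ from $\ell_n$ to the set $\{cw_p^s\mid c\in\T,\ p\in P,\ s=0,\pm1\}$ tends to zero.
\end{lemma}

\bp An element $\ell\in\LL$ is a constant plus a sum of independent centered terms, one for each coordinate, and the $L^\infty$ and $L^2$ norms of each term are comparable. We first note that if $\Var\ell\ge1$, then the probability that $\ell$ lies in a disc of radius $\eps$ tends to zero with $\eps$, uniformly in $\ell$ and in the disc. Indeed, we may assume that $\ell$ is real, with variance one. If all terms have norm at most $t$, the Berry-Esseen inequality bounds the probability by $C(\eps+t)$. Otherwise one term is, up to a constant, a cosine of amplitude at least $t$, and conditioning on the other terms gives the bound $C\sqrt{\eps/t}$.

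It follows that the variances of $\ell_n$ are bounded, and then so are the means. We may now pass to subsequences. Suppose that the variance that remains after deleting the largest term of $\ell_n$ is bounded away from zero. Then $\ell_n$ is a sum of two independent parts, bounded in $L^2$, with variances bounded away from zero. In the limit we get independent random variables $\xi$ and $\zeta$, nonatomic by the previous paragraph, such that $|\xi+\zeta|=1$ with probability at least $\delta$. But two distinct circles meet in at most two points, so the law of $\xi$ charges only countably many translates of $\T$. As $\zeta$ is nonatomic, the probability is zero, a contradiction.

We may therefore assume that $\ell_n-f(w_{p_n})\to0$ in $L^2$, where $f(w)=a+bw+c\bar w$ does not depend on $n$. Since the densities are bounded, $|f|=1$ on a subset of $\T$ of positive measure, hence on $\T$. A unimodular trigonometric polynomial is a monomial.
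\ep

\bigskip

\section{From abelian subalgebras to primes}\label{smain}

Fix two prime systems. Objects associated with the second one are marked by a prime. Put $\tilde\nu_z=\sum_{\chi\in\hat G}\nu_{\chi z}$. This is a sum of mutually singular measures, and it is invariant under $\hat G$. We call a Borel map $F\colon Z\to Z'$ \emph{admissible} if it is countable-to-one, $F_*m\ll m'$, and
$$
F_*\tilde\nu_z\ll\tilde\nu'_{F(z)}\quad\hbox{for all $z$ in a conull Borel set}\ Z_0.
$$
If $y,z\in Z_0$ and $y\sim\chi z$ for some $\chi\in\hat G$, then $\tilde\nu_y$ and $\tilde\nu_z$ are equivalent, so $\tilde\nu'_{F(y)}$ and $\tilde\nu'_{F(z)}$ are not mutually singular. By Lemma~\ref{lkak} we get
\begin{equation}\label{eorbit}
F(y)\sim\chi'F(z)\quad\hbox{for a unique}\ \chi'\in\hat G'.
\end{equation}

For an open subgroup $U\subset G$ the dual of $J_U$ is $Z/U^\perp$, where $U^\perp\subset\hat G$ is finite. Thus $\A_U=L^\infty(Z/U^\perp)$.

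\begin{lemma}\label{ladm}
Let $\bar F\colon Z/U^\perp\to Z'/U'^\perp$ be a Borel isomorphism induced by an isomorphism of pairs $(\MM_U,\A_U)\cong(\MM'_{U'},\A'_{U'})$. Then any Borel lift $F\colon Z\to Z'$ of $\bar F$ is admissible.
\end{lemma}

\bp The space $L^2(X,\mu)$ is the tensor product of $L^2(G)$ with the infinite tensor product of copies of $\ell^2(\Z)$ along the unit vectors $\xi_p=\sqrt{1-r_p^2}\sum_{n\ge0}r_p^n\delta_n$. In the Koopman representation $V$ of $J$, the element $p$ acts on the component of $\chi\in\hat G$ as $\chi_p$ times the shift in the $p$th factor. The vector $\xi_p$ is cyclic for the shift and its inverse, and its spectral measure is the Poisson kernel with parameter $r_p$. Hence the maximal spectral type of $V$ is $\tilde\nu_1$. Since $V$ is induced from the Koopman representation of $J_U$ on $L^2(X_U,\mu)$, the maximal spectral type of the latter is the image of $\tilde\nu_1$ in $Z/U^\perp$.

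On the standard Hilbert space $L^2(X_U,\mu)\otimes\ell^2(J_U)$ of $\MM_U$, left and right multiplication by $u_a$ are the operators $V_a\otimes\lambda_a$ and $1\otimes\lambda_a$, where $\lambda$ is the regular representation. Their joint spectral measure class on $(Z/U^\perp)^2$ is therefore the image of the class of $\int\tilde\nu_z\times\delta_z\,dm(z)$. By uniqueness of the standard form, $\bar F\times\bar F$ carries this class to the corresponding class for the second system. Disintegrating, we see that for almost every $z$ the map $\bar F$ carries the class of the image of $\tilde\nu_z$ to that of the image of $\tilde\nu'_{F(z)}$. As $m'$ and $\tilde\nu'_{F(z)}$ are $U'^\perp$-invariant, the lemma follows.
\ep

We first separate the summands of $\tilde\nu_z$. Observe that if $F$ is admissible, then so is $z\mapsto b(z)^{-1}F(z)$ for any Borel map $b\colon Z\to\hat G'$.

\begin{lemma}\label{lnormal}
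For every admissible map $F$ there exist a Borel map $b\colon Z\to\hat G'$ and $\kappa\in\hat G'$ such that, after replacing $F$ by $b^{-1}F$, we have
\begin{equation}\label{enormal}
F_*\nu_z\ll\nu'_{\kappa F(z)}\quad\hbox{for almost every}\ z.
\end{equation}
\end{lemma}

\bp Partition $Z'$ into Borel sets $\Omega_{\chi'}$, $\chi'\in\hat G'$, with $\nu'_{\chi'}(\Omega_{\chi'})=1$, and define $\kappa(z,w)\in\hat G'$ by $F(w)/F(z)\in\Omega_{\kappa(z,w)}$. For $z\in Z_0$ the restriction of $\nu_z$ to $\{\kappa(z,\cdot)=\chi'\}$ is mapped by $F$ to a measure absolutely continuous with respect to $\nu'_{\chi'F(z)}$. We have to make the function $\kappa$ constant.

For $h$ in the subgroup $\bigoplus_P\T\subset Z$, define a cocycle $c(h,z)\in\hat G'$ by $F(hz)\sim c(h,z)F(z)$, using \eqref{eorbit}. By Lemma~\ref{lkak} we have $\kappa(hz,w)=c(h,z)^{-1}\kappa(z,w)$ almost everywhere. Inversion in $Z'$ carries $\nu'_{\chi'}$ to $\nu'_{\bar\chi'}$, so also $\kappa(w,z)=\kappa(z,w)^{-1}$ almost everywhere. Hence
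\begin{equation}\label{ekappa}
\kappa(hz,kw)=c(h,z)^{-1}c(k,w)\kappa(z,w)\quad\eta\hbox{-a.e.},\quad h,k\in\textstyle\bigoplus_P\T.
\end{equation}

Choose a finite set $S\subset P$ such that $\kappa$ agrees with a function of the $S$-coordinates of $(z,w)$ outside a set of $\eta$-measure $(1-\rho^2)/6$. Let $B\subset P\setminus S$ be finite, and fix the coordinates outside $B$. By \eqref{ekappa}, $\kappa$ becomes a quotient of a function of $w$ by a function of $z$. Applying Lemma~\ref{lgap}(i) on $\T^B$ and then integrating over the fixed coordinates, we find that $c(h,z)=1$ with probability at least $2/3$ when $(h,z)$ is uniformly distributed in $\T^B\times Z$.

Consider the measure preserving action $h(z,\chi')=(hz,c(h,z)\chi')$ on $Z\times\hat G'$. As $B$ increases to $P\setminus S$, the averages of $\chf_{Z\times\{1\}}$ over $\T^B$ converge in $L^2$ to a function $\zeta\ge0$ that is invariant under $\bigoplus_{P\setminus S}\T$. We have $\sum_{\chi'}\zeta(z,\chi')\le1$ and $\int\zeta(z,1)dm\ge2/3$. So on a set of positive measure there is a unique $b(z)$ with $\zeta(z,b(z))>1/2$, and $b(hz)=c(h,z)b(z)$ for $h\in\bigoplus_{P\setminus S}\T$. By the zero-one law this set depends only on the $S$-coordinates. Keep $b$ on one typical fibre $\{s\}\times\T^{P\setminus S}$ of the set, and extend it from this fibre to $Z$ by the rule $b(hz)=c(h,z)b(z)$, $h\in\T^S$. Then $c$ is the coboundary of $b$.

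For the map $b^{-1}F$ the cocycle $c$ is trivial, so $\kappa$ is constant by \eqref{ekappa} and the zero-one law for~$\eta$.
\ep

The key step is to show that the coordinates of $F$ are asymptotically coordinates of $Z$.

\begin{lemma}\label{lcoord}
Let $F$ be an admissible map satisfying \eqref{enormal}. Then there exist a set $P_0\subset P$ with thin complement, an injection $\pi\colon P_0\to P'$, signs $s_p=\pm1$ and numbers $c_p\in\T$ such that
$$
F(z)_{\pi(p)}-c_pz_p^{s_p}\to0\quad\hbox{in}\ L^2(m)\ \hbox{as}\ p\to\infty\ \hbox{in}\ P_0.
$$
\end{lemma}

\bp Split $Z$ into countably many Borel pieces on which $F$ is injective. Pulling back a probability measure $\nu'$ on $Z'$ to every piece, we get a $\sigma$-finite measure $F^*\nu'$ on $Z$. By \eqref{enormal} we have $\nu_z\ll F^*\nu'_{\kappa F(z)}$. Let $\phi(z,\cdot)$ be the logarithm of the density, chosen jointly measurable; it is finite $\eta$-almost everywhere. If $y\sim z$ both satisfy \eqref{enormal}, then $F(y)\sim F(z)$, and the chain rule gives
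\begin{equation}\label{echain}
R_{y,z}(w)-R'_{\kappa F(y),\kappa F(z)}(F(w))=\phi(y,w)-\phi(z,w)\quad\hbox{for}\ \nu_z\hbox{-a.e.}\ w.
\end{equation}

Let $f_z$ be the density of $F_*\nu_z$ with respect to $\nu'_{\kappa F(z)}$, and put $\lambda_z=\min(1,1/f_z\circ F)\,\nu_z$. This measure is equivalent to $\nu_z$ and satisfies $\lambda_z\le\nu_z$ and $F_*\lambda_z\le\nu'_{\kappa F(z)}$. Denote by $\alpha_z(p)$ the distance in $L^2(\lambda_z)$ from $w_p$ to the space $\LL'\circ F$, and by $\delta_z(p)$ the distance in $L^2(\nu_z)$ from $w_p$ to the set of functions $cF(w)_q^{\pm1}$, with $c\in\T$ and $q\in P'$. Lemma~\ref{lfkn}, applied to $\nu'_{\kappa F(z)}$ with $\delta=\lambda_z(Z)$, shows that for every sequence $(p_n)_n$
\begin{equation}\label{ealpha}
\alpha_z(p_n)\to0\quad\Longrightarrow\quad\delta_z(p_n)\to0.
\end{equation}
Here the exponent $s=0$ is excluded because $w_p$ has variance $1-r_p^2$.

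\smallskip

We claim that for every $\eps>0$ the set of $p$ with $\int\delta_z(p)dm(z)>\eps$ is thin. If it is not, it contains disjoint finite sets $B_n$ with $1\le\sum_{p\in B_n}r_p^2\le2$. Let $h\in Z$ be uniformly distributed and independent of $(z,w)$, let $h_n\in\T^{B_n}$ be its projection, and put $y_n=h_nz$. The law of $(y_n,w)$ has a density with respect to $\eta$ whose squared $L^2$-norm is $\prod_{p\in B_n}(1+r_p^2)/(1-r_p^2)$, which is bounded in~$n$. Approximating $\phi$ in measure by functions of finitely many coordinates, we conclude that $\phi(y_n,w)-\phi(z,w)\to0$ in probability. In the same way $F(y_n)_q-F(z)_q\to0$ in probability for every $q$. After passing to a subsequence, for almost every $(z,h)$ the first convergence holds in $\nu_z$-measure and the second holds for all $q$.

Fix such $(z,h)$, and write $R_n$ and $R_n'\circ F$ for the two terms on the left of \eqref{echain} with $y=y_n$. By Lemma~\ref{lkak} the functions $R_n$ are bounded in $L^4(\nu_z)$. It follows that the numbers $d'(F(y_n),F(z))$ are bounded, since otherwise, by the first estimate of that lemma, a subsequence of $R_n'\circ F$ would tend to $-\infty$ in $\nu_z$-measure. Hence $R_n-R_n'\circ F$ is bounded in $L^4(\lambda_z)$, and so it tends to zero in $L^2(\lambda_z)$. As $r_p\to0$ and $r'_q\to0$, we also have
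$$
\sum_{p\in B_n}r_p^4\to0\quad\hbox{and}\quad\sum_qr_q'^4|F(y_n)_q-F(z)_q|^2\to0.
$$
By the last estimate of Lemma~\ref{lkak}, applied to both systems, the distance in $L^2(\lambda_z)$ from $\ell_{y_n,z}$ to $\LL'\circ F$ tends to zero. This distance is bounded uniformly in $h$, and modulo constants
$$
\ell_{y_n,z}(w)=\sum_{p\in B_n}r_p\big((\bar h_p-1)\bar z_pw_p+(h_p-1)z_p\bar w_p\big).
$$
The functions $1$, $h_p$, $\bar h_p$ are orthonormal, so integrating the squared distance over $h$ we get $\sum_{p\in B_n}r_p^2\alpha_z(p)^2\to0$ for almost every $z$. By \eqref{ealpha} it follows that $\sum_{p\in B_n}r_p^2\delta_z(p)\to0$. Integration over $z$ now contradicts the choice of $B_n$, and the claim is proved.

\smallskip

By a diagonal argument there is a set $P_0$ with thin complement along which $\int\delta_z(p)dm(z)\to0$. Thus we can find Borel functions $q_p(z)\in P'$, $s_p(z)=\pm1$ and $c_p(z)\in\T$ such that, as $p\to\infty$ in~$P_0$,
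\begin{equation}\label{edepend}
w_p-\Psi_p(z,w)\to0\ \ \hbox{in}\ \eta\hbox{-measure},\quad\hbox{where}\ \ \Psi_p(z,w)=c_p(z)F(w)_{q_p(z)}^{s_p(z)}.
\end{equation}
It remains to remove the dependence on $z$. Let $\tau$ be the law of a triple $(z,w,y)$, where $w$ has law $m$ and, given $w$, the points $z$ and $y$ are independent with law $\nu_w$. Define $\tau'$ on $Z'^3$ in the same way, using $m'$ and $\nu'_{\kappa w}$. Then $(F\times F\times F)_*\tau\ll\tau'$. Under $\tau'$, given the two outer points, the coordinates of the middle point are independent and have uniformly bounded densities.

Consider the event that $(q_p(z),s_p(z))\ne(q_p(y),s_p(y))$ and $|\Psi_p(z,w)-\Psi_p(y,w)|<\eps$. If we restrict each of $z$ and $y$ to one of the pieces on which $F$ is injective, this event is contained in the preimage of a set of $\tau'$-measure $O(\eps)$, uniformly in $p$. Hence its $\tau$-measure tends to zero with $\eps$, uniformly in $p$. On the other hand, $\Psi_p(z,w)-\Psi_p(y,w)\to0$ in $\tau$-measure by \eqref{edepend}. Therefore $(q_p,s_p)$ takes the same value at $z$ and $y$ with probability tending to one, and then $c_p(z)-c_p(y)\to0$ in measure.

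The law of $(z,y)$ is the measure $\eta$ built from the parameters $r_p^2$. By Lemma~\ref{lgap}(i), the function $(q_p,s_p)$ therefore equals a constant $(\pi(p),s_p)$ with probability tending to one, and $\Var c_p\to0$. Together with \eqref{edepend} this gives the required convergence, with new constants $c_p$. Since the functions $z_p^{\pm1}$ are orthonormal, $\pi$ becomes injective once finitely many elements are removed from $P_0$.
\ep

The lemma gives no rate of convergence. Nevertheless it implies square summable bounds.

\begin{proposition}\label{padm}
For every admissible map $F$ there exist a set $P_0\subset P$ with thin complement, an injection $\pi\colon P_0\to P'$, signs $s_p$ and a countable Borel partition of $Z$ such that
\enu{i} for every member $W$ of the partition there are $c_p\in\T$ with $F(z)_{\pi(p)}-c_pz_p^{s_p}\to0$ in $L^2(W,m)$;
\enu{ii} $\sum_{p\in P_0}(r_p-r'_{\pi(p)})^2<\infty$;
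\enu{iii} for every $\chi\in\hat G$ there is $\chi'\in\hat G'$ such that $\chi'_{\pi(p)}=\chi_p^{s_p}$ outside a thin set.
\end{proposition}

\bp Part (i) follows from the last two lemmas, if we partition $Z$ according to the values of $b$. For the other parts we may assume that $F$ is as in Lemma~\ref{lcoord}. Put $f_p(z)=z_p^{-s_p}F(z)_{\pi(p)}$, so that $f_p-c_p\to0$ in $L^2(m)$.

For a finitely supported unit vector $a\in\ell^2(P_0)$ consider the function
$$
\Sigma_a(z,w)=\sum_pa_pz_p^{-s_p}F(w)_{\pi(p)}
$$
on $(Z^2,\eta)$. Given $w$, the point $z$ has law $\nu_w$. Hence $\Sigma_a-\sum_pa_pr_pf_p(w)$ has $L^2$-norm at most one. Given $z$, the law of $F(w)$ is absolutely continuous with respect to $\nu'_{\kappa F(z)}$. With respect to the latter measure the difference $\Sigma_a-\sum_pa_p\kappa_{\pi(p)}r'_{\pi(p)}f_p(z)$, considered as a function of $F(w)$, has $L^2$-norm at most one. So for almost every $z$ this difference is bounded in $\nu_z$-probability uniformly in $a$, and by dominated convergence the same is true for $\eta$. Comparing the two approximations and applying Lemma~\ref{lgap}(ii), we see that the functions
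$$
\sum_pa_pt_pf_p,\quad\hbox{where}\ \ t_p=\kappa_{\pi(p)}r'_{\pi(p)}-r_p,
$$
are bounded in $m$-probability uniformly in $a$. Suppose that $t\notin\ell^2$. Take $a$ proportional to the restriction of $(\bar t_p\bar c_p)_p$ to a finite set $B$. Then the above function is $(\sum_B|t_p|^2)^{1/2}$ times the average of the functions $\bar c_pf_p$ with weights $|t_p|^2$. As $B$ increases to $P_0$ this average tends to $1$ in $L^2$, a contradiction. Thus $t\in\ell^2$, which implies (ii).

Let $\chi\in\hat G$. By \eqref{eorbit} there are $\chi'\in\hat G'$ and a set $W$ of positive measure on which the function $d'(F(\chi z),\chi'F(z))$ is bounded. Then
$$
\sum_{p\in P_0}r_{\pi(p)}'^2\int_W|F(\chi z)_{\pi(p)}-\chi'_{\pi(p)}F(z)_{\pi(p)}|^2dm(z)<\infty.
$$
By Lemma~\ref{lcoord} the integral equals $m(W)|\chi_p^{s_p}-\chi'_{\pi(p)}|^2+o(1)$. The characters take only finitely many values, so (iii) follows from this and (ii).
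\ep

By a \emph{matching} of two prime systems we mean a bijection $\pi\colon P\to P'$ and an isomorphism $\psi\colon G\to G'$ of profinite groups such that
\begin{equation}\label{ematch}
\sum_p(r_p-r'_{\pi(p)})^2<\infty\quad\hbox{and}\quad\{p\mid(\chi'\circ\psi)_p\ne\chi'_{\pi(p)}\}\ \hbox{is thin for every}\ \chi'\in\hat G'.
\end{equation}
It is enough to construct $\pi$ between the complements of two thin sets. Indeed, after removing one more infinite thin set from the domain, both complements are infinite and thin, and they can be matched arbitrarily. We can now prove the classification theorem.

\begin{theorem}\label{tmain}
For two prime systems the following conditions are equivalent:
\enu{i} the pairs $(\NN,\HH)$ and $(\NN',\HH')$ are isomorphic;
\enu{ii} the pairs $(\MM,\A)$ and $(\MM',\A')$ are isomorphic;
\enu{iii} there is a measure class preserving isomorphism $X\to X'$ that is equivariant with respect to an isomorphism $J\to J'$;
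\enu{iv} the systems admit a matching.

\smallskip\noindent
Moreover, these conditions hold as soon as $(\MM_U,\A_U)\cong(\MM'_{U'},\A'_{U'})$ for some open subgroups $U\subset G$ and $U'\subset G'$.
\end{theorem}

\bp Assume (iv), and identify $P$ with $P'$ and $G$ with $G'$. The Hellinger affinity of the $p$th geometric distributions of the two systems has square $1-(r_p-r_p')^2/(1-r_pr_p')^2$. By Kakutani's theorem, $\mu$ and $\mu'$ are equivalent on $Y$, hence on $X$. For every open subgroup of $G$ the set of $p$ such that $g_p/g_p'$ lies outside it is thin. By the Borel-Cantelli lemma the product in
$$
(\gamma,n)\mapsto\Big(\gamma\prod_p(g_p/g_p')^{n_p},\,n\Big)
$$
therefore converges almost everywhere. This map is invertible, equivariant and measure class preserving, and it maps $Y$ onto $Y'$. So (iv) implies (iii) and (i). Clearly (iii) implies (ii), and (i) implies (ii) by Lemma~\ref{ldilate}.

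\smallskip

It remains to construct a matching from an isomorphism $(\MM_U,\A_U)\cong(\MM'_{U'},\A'_{U'})$, which we use to identify the two pairs. Let $F$ and $F'$ be lifts of the induced map $\bar F$ and of its inverse. They are admissible by Lemma~\ref{ladm}, and Proposition~\ref{padm} provides injections $\pi$ and $\pi'$. Choose a set of positive measure that lies in one member of the partition for $F$, is mapped by $F$ into one member of the partition for $F'$, and on which $F'\circ F$ is multiplication by a fixed element of $U^\perp$. By Proposition~\ref{padm}(i), for large $p$ such that $\pi'\pi(p)$ is defined, one of the functions $z_{\pi'\pi(p)}z_p^{\pm1}$ is close in measure to a constant on this set. A nontrivial character of $Z$ is uniformly distributed in $\T$, so $\pi'\pi(p)=p$ for all but finitely many such $p$. The same holds for $\pi\pi'$. By Proposition~\ref{padm}(ii), preimages of thin sets under $\pi$ and $\pi'$ are thin. Hence, after discarding thin sets, $\pi$ and $\pi'$ are mutually inverse bijections.

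Next we eliminate the signs. Divide $P_0$ into finitely many classes according to the values of $s_p$, $g_pU$ and $g'_{\pi(p)}U'$. Fix a class $Q$, with sign $s$, and choose $a\in J$ and $a'\in J'$ such that $pa\in J_U$ and $\pi(p)a'\in J'_{U'}$ for $p\in Q$. Let $W$ be a Borel subset of a member of the partition that maps injectively to $Z/U^\perp$. Let $e_W\in\A_U$ be the corresponding projection, and let $v_W\in\A_Ue_W$ be defined by the function $z^a(F(z)^{a'})^{-s}$ on $W$. Proposition~\ref{padm}(i) says that for suitable $c_p\in\T$
\begin{equation}\label{eclose}
u_{pa}e_W-c_p(u'_{\pi(p)a'})^sv_W\to0\quad\hbox{strongly, as}\ p\to\infty\ \hbox{in}\ Q.
\end{equation}

Suppose that $s=-1$ and $Q$ is not thin. Let $\Phi\colon\MM\to L^\infty(X,\mu)$ be the canonical conditional expectation, and consider the normal state $\varphi=\int_Y\Phi(\cdot)d\mu$ on $\MM$. Since $\varphi$ is nonzero on $\MM_U=\MM'_{U'}$, there is a set $V\subset X'_{U'}$ of finite measure such that $x=\chf_V$ satisfies $\varphi(x)>0$. We have $\mu'(\pi(p)a'V)\to0$, so $x(u'_{\pi(p)a'})^*\to0$ strongly. There is a family of projections $e_W$ with sum the unit of $\MM_U$, so by \eqref{eclose} we get $xu_{pa}\to0$ strongly. Hence $\varphi(u_p^*xu_p)\to0$ along $Q$. On the other hand, for a finite set $B\subset Q$,
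$$
\frac{\sum_{p\in B}r_p^2\,\varphi(u_p^*xu_p)}{\sum_{p\in B}r_p^2}=\int_Y\Phi(x)\,\frac{\sum_{p\in B}\chf_{pY}}{\sum_{p\in B}r_p^2}\,d\mu.
$$
The sets $pY\subset Y$ are independent and have measures $r_p^2$. By the law of large numbers the right hand side tends to $\varphi(x)>0$ as $B$ increases to $Q$, while the left hand side tends to zero. This contradiction shows that $s_p=1$ outside a thin set. The same is true for $F'$.

By Proposition~\ref{padm}(iii), for every $\chi\in\hat G$ there is now $\chi'\in\hat G'$ with $\chi'_{\pi(p)}=\chi_p$ outside a thin set, and conversely. By the definition of a prime system each of $\chi$ and $\chi'$ determines the other. We thus get an isomorphism $\hat G'\to\hat G$, and its dual $\psi$ satisfies \eqref{ematch}.
\ep

\begin{remark}\mbox{\ }
\enu{i} The multiplication in $\MM$ was used only to eliminate the signs. Everything else was read off from the $\A$-bimodule $L^2(\MM)$.
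\enu{ii} For $t\ge2$ the property $r\in\ell^t$ is preserved by matchings, and for a global field it holds if and only if $t>2/\beta$. So the pair $(\MM_{K,\beta},\A_{K,\beta})$ determines $\beta$. From now on we compare systems with the same $\beta$.
\end{remark}

\bigskip

\section{Reconstruction of global fields}\label{sfields}

For a character $\chi$ of $\gal(K^{ab}/K)$ let $L(s,\chi)$ be its $L$-function. Up to finitely many Euler factors it equals $\prod_\pp(1-\chi_\pp N(\pp)^{-s})^{-1}$. We will use the main theorem of \cite{CdSLMS}: \emph{two global fields are isomorphic if there is an isomorphism between the character groups of their abelianized Galois groups that preserves $L$-functions.}

\begin{lemma}\label{lnorm}
Assume that the two prime systems are defined by global fields and a number $\beta\in(0,1]$. If there is an isomorphism $(\MM_U,\A_U)\cong(\MM'_{U'},\A'_{U'})$ that intertwines the time evolutions, then there is a matching such that $N(\pi(\pp))=N(\pp)$ outside a thin set.
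\end{lemma}

\bp We use the matching and the notation from the proof of Theorem~\ref{tmain}. Let $Q$ be a class that is not thin, so $s=1$, and fix $W$ of positive measure. For $p,q\in Q$ the unitary $f=u_{pa}u_{qa}^*u'_{\pi(q)a'}(u'_{\pi(p)a'})^*\in\A_U$ satisfies $\sigma_t(f)=\lambda^{it}f$, where
$$
\lambda=\frac{N(p)N(\pi(q))}{N(q)N(\pi(p))}.
$$
The time evolution acts on $Z/U^\perp$ by translations. So if $\lambda\ne1$, the distribution of $f$ with respect to the Haar measure is invariant under all rotations of $\T$. But by \eqref{eclose}, for large $p$ and $q$ the function $f$ is close in measure to a constant on the image of $W$. Hence $N(\pi(p))/N(p)$ is constant on $Q$ outside a finite set. As $Q$ is not thin, \eqref{ematch} forces this constant to be one.
\ep

\begin{theorem}\label{tnumber}
Let $K$ and $L$ be number fields and $\beta\in(0,1]$. Then $K\cong L$ if and only if there is an isomorphism $(\MM_{K,\beta},\A_{K,\beta})\cong(\MM_{L,\beta},\A_{L,\beta})$ that intertwines the time evolutions.

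More generally, $K\cong L$ whenever there is such an isomorphism between the pairs $(\MM_U,\A_U)$ and $(\MM'_{U'},\A'_{U'})$, or between $(\NN_U,\HH_U)$ and $(\NN'_{U'},\HH'_{U'})$, for some open subgroups $U\subset\gal(K^{ab}/K)$ and $U'\subset\gal(L^{ab}/L)$. In particular, $K$ is determined by its Hecke von Neumann algebra together with the canonical dynamics and the commutative subalgebra $\HH_U$.
\end{theorem}

\bp An isomorphism of fields clearly gives an equivariant isomorphism of pairs. Conversely, by Lemmas~\ref{ldilate} and~\ref{lnorm} we have a matching $(\pi,\psi)$ that preserves norms outside a thin set. Let $\chi'$ be a character of $\gal(L^{ab}/L)$ and $\chi=\chi'\circ\psi$. Then
$$
\sum_{\pp\subset\OO_K,\ N(\pp)=\ell}\chi_\pp=\sum_{{\mathfrak q}\subset\OO_L,\ N({\mathfrak q})=\ell}\chi'_{\mathfrak q}
$$
for all rational primes $\ell$ outside a set over which $\sum\ell^{-\beta}$ converges. Since $\beta\le1$, this set has Dirichlet density zero. For all but finitely many $\ell$ the two sums are the traces of the Frobenius element at $\ell$ in the representations of $\gal(\bar\Q/\Q)$ induced from $\chi$ and $\chi'$. By the Chebotarev density theorem these representations are equivalent, whence $L(s,\chi)=L(s,\chi')$. So $K\cong L$ by \cite{CdSLMS}.
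\ep

For function fields the norms lie in a discrete subgroup of $\R^*_+$, and the time evolution is not needed. We recall Weil's theorem, see \cite[Chapter~9]{Ros}. Let $q$ be the order of the constant field, and let $G^0$ be the kernel of the degree map $G=\gal(K^{ab}/K)\to\hat\Z$. Then $L(s,\chi)$ is a rational function of $q^{-s}$ with all zeros on the line $\re s=1/2$. It is a polynomial if $\chi$ is nontrivial on $G^0$. If $\chi=\zeta^{\deg}$ for a root of unity $\zeta$, its denominator is $(1-\zeta q^{-s})(1-\zeta q^{1-s})$. Consequently,
\begin{equation}\label{eweil}
\sum_{\deg\pp=n}\chi_\pp=\begin{cases}\zeta^nq^n/n+O(q^{n/2})&\hbox{if}\ \chi=\zeta^{\deg},\\ O_\chi(q^{n/2})&\hbox{otherwise}.\end{cases}
\end{equation}

\begin{theorem}\label{tfunction}
Let $K$ and $L$ be global function fields, with constant fields of orders $q$ and $q'$. Then
\enu{i} for $0<\beta\le1/2$ we have $(\MM_{K,\beta},\A_{K,\beta})\cong(\MM_{L,\beta},\A_{L,\beta})$ if and only if $K\cong L$;
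\enu{ii} for $1/2<\beta\le1$ we have $(\MM_{K,\beta},\A_{K,\beta})\cong(\MM_{L,\beta},\A_{L,\beta})$ if and only if $q=q'$ and $\gal(K^{ab}/K)\cong\gal(L^{ab}/L)$.
\end{theorem}

\bp By Theorem~\ref{tmain} we have to decide when a matching exists. Let $(\pi,\psi)$ be one. Put $t=\log q/\log q'$, and let $\|\cdot\|$ denote the distance to $\Z$. If $\deg\pp=n$, then $|r_\pp-r'_{\pi(\pp)}|\ge c\,r_\pp\|nt\|$ for a constant $c>0$. By \eqref{ematch} and \eqref{eweil} we get $\sum_n\|nt\|^2/n<\infty$. Since $\|nt\|+\|(n+1)t\|\ge\|t\|$, it follows that $t\in\Z$. By symmetry $q=q'$. Then \eqref{ematch} shows that $\pi$ preserves degrees outside a thin set. In particular, the conditions in (ii) are necessary.

For $\chi=\chi'\circ\psi$, all Euler factors of $L(s,\chi)/L(s,\chi')$ cancel except for those in two thin sets. The remaining product converges absolutely and uniformly for $\re s\ge\beta$. So the quotient, which is a rational function of $q^{-s}$, has neither zeros nor poles in this closed half-plane. If $\beta\le1/2$, then by Weil's theorem the two $L$-functions have the same zeros. They also have the same poles on the line $\re s=1$, hence the same denominator. Both tend to one as $s\to+\infty$, so they are equal, and $K\cong L$ by \cite{CdSLMS}. This proves (i), the converse being obvious.

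\smallskip

Assume now that $\beta>1/2$, $q=q'$ and $G\cong G'$. We have $G\cong G^0\times\hat\Z$, so $\hat G\cong\widehat{G^0}\oplus\Q/\Z$. An abelian torsion group is determined by its reduced part and the $\ell$-ranks of its divisible part, so the summand $\Q/\Z$ can be cancelled. Hence $G^0\cong G'^0$, and we can identify $G$ with $G'$ compatibly with the degree maps. Choose open subgroups $U_1\supset U_2\supset\cdots$ with trivial intersection. By \eqref{eweil} and the orthogonality relations, for every coset of $U_k$ the numbers of places of $K$ and of $L$ of degree $n$ with $g_\pp$ in this coset differ by $O_k(q^{n/2})$. We can therefore pair off places of degree $n$ within the cosets of $U_k$ so that at most $C_kq^{n/2}$ places are left. Do this with $k=k(n)$ tending to infinity so slowly that $C_{k(n)}=O(n)$. The places that are left form thin sets, since $\sum_nnq^{n/2-n\beta}<\infty$. Every character is trivial on $U_{k(n)}$ for large $n$, so we have constructed a matching.
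\ep

\begin{remark}
The two regimes are really different. By de Smit and Solomatin \cite{dSS}, for a given constant field the group $\gal(K^{ab}/K)$ depends only on the part of the degree zero class group prime to the characteristic. The field ${\mathbb F}_2(x)$ and the function field of the elliptic curve $y^2+y=x^3+x+1$ over ${\mathbb F}_2$ both have class number one. Their pairs are thus isomorphic for $1/2<\beta\le1$ and are not isomorphic for $0<\beta\le1/2$.
\end{remark}

\bigskip

\section{Comparison with a random system}\label{szeros}

For number fields a matching may change the norms slightly, so its existence depends on the error term in the prime ideal theorem. In this section we consider prime systems with $r_p=N(p)^{-\beta/2}$, where $0<\beta\le1$ and $N(p)>1$ are real numbers such that $\sum_pN(p)^{-s}<\infty$ for $s>1$. Put $\Li(x)=\int_2^xdt/\log t$. We say that such a system has \emph{discrepancy} $\Delta$ if for every open subgroup $U\subset G$ and every $\gamma\in G$
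\begin{equation}\label{edisc}
\#\{p\mid N(p)\le x,\ g_p\in\gamma U\}=\frac{\Li(x)}{[G:U]}+O_U\Big(\frac{\Delta(x)}{\log x}\Big).
\end{equation}

\begin{lemma}\label{lflex}
Assume that two systems have discrepancy $\Delta$, where either $\Delta(x)=x^\theta$ with $1/2<\theta<(1+\beta)/2$, or $\beta=1$ and $\Delta(x)=x/\log x$. Then every isomorphism $G\to G'$ is part of a matching.
\end{lemma}

\bp Identify $G$ with $G'$, and choose open subgroups $U_1\supset U_2\supset\cdots$ with trivial intersection. Let $\pi_k\colon P\to P'$ be a bijection that matches the elements with $g_p$ in each coset of $U_k$ in order of increasing norm. By \eqref{edisc} we have $N(\pi_k(p))=N(p)+O_k(\Delta(N(p)))$, and hence
$$
(r_p-r'_{\pi_k(p)})^2=O_k\big(N(p)^{-\beta-2}\Delta(N(p))^2\big).
$$
In both cases this is summable over $p$.

We splice the maps $\pi_k$ together along windows $I_k=[x_k,x_k+C_k\Delta(x_k)]$. If $C_k$, and then $x_k$, are large enough, the map that equals $\pi_k$ on elements with norm below $I_k$ and $\pi_{k+1}$ on those with norm above $I_k$ is injective. Since $\pi_{k+1}$ is a bijection that respects the cosets of $U_k$, in each such coset this map omits exactly as many elements of $P'$ as there are elements of $P$ with norm in $I_k$. The omitted elements have norm $x_k+O_k(\Delta(x_k))$. Match these two finite sets arbitrarily within the cosets of $U_k$. The contribution to $\sum(r_p-r'_{\pi(p)})^2$ is $O_k(x_k^{-\beta-2}\Delta(x_k)^3)$, which tends to zero as $x_k\to\infty$.

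Define $\pi$ in this way on the windows, as $\pi_1$ below $I_1$, and as $\pi_{k+1}$ between $I_k$ and $I_{k+1}$. If the numbers $x_k$ grow fast enough, then $\pi$ is a bijection and $\sum(r_p-r'_{\pi(p)})^2<\infty$. For every $k$ it respects the cosets of $U_k$ with finitely many exceptions.
\ep

In the opposite direction, put $\Lambda(s,\chi)=\prod_p(1-\chi_pN(p)^{-s})^{-1}$ for $\re s>1$.

\begin{lemma}\label{lzeros}
If $(\pi,\psi)$ is a matching and $\chi=\chi'\circ\psi$, then $\Lambda(s,\chi)/\Lambda'(s,\chi')$ extends to a holomorphic function without zeros on the half-plane $\re s>(1+\beta)/2$.
\end{lemma}

\bp Identify $P$ with $P'$ and put $x=\re s$. It suffices to show that the series $\sum_p|\chi_pr_p^{2s/\beta}-\chi_p'r_p'^{\,2s/\beta}|$ converges locally uniformly. On the thin set where $\chi_p\ne\chi'_p$ the terms are at most $r_p^2+r_p'^2$, because $x\ge\beta$. The other terms are at most
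$$
\frac{2|s|}{\beta}\,|r_p-r_p'|\max(r_p,r_p')^{2x/\beta-1}.
$$
Since $\sum_pr_p^{2(2x/\beta-1)}=\sum_pN(p)^{\beta-2x}<\infty$, and similarly for $r'$, the Cauchy-Schwarz inequality finishes the proof.
\ep

Let $E/K$ be an abelian extension of a number field, possibly infinite. Replacing $\gal(K^{ab}/K)$ by $\gal(E/K)$ we get a prime system, whose pair we denote by $(\MM_{E/K,\beta},\A_{E/K,\beta})$. The function $\Lambda(s,\chi)$ differs from $L(s,\chi)$ by finitely many factors that have no zeros or poles for $\re s>0$. Let $\Theta(E/K)\in[1/2,1]$ be the supremum of the real parts of the zeros of all the functions $L(s,\chi)$, where $\chi$ runs over the characters of $\gal(E/K)$. The generalized Riemann hypothesis for $E/K$ is the statement that $\Theta(E/K)=1/2$. By the prime ideal theorem for ray classes the system has discrepancy $x/\log x$, and by the explicit formula it has discrepancy $x^\theta$ for every $\theta>\Theta(E/K)$; see \cite[Chapter~5]{IK}. Combining this with Theorem~\ref{tmain} and the two lemmas we get the following result.

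\begin{theorem}\label{ttwo}
Let $K$ and $L$ be number fields and $\beta\in(0,1]$.
\enu{i} If $(\MM_{K,\beta},\A_{K,\beta})\cong(\MM_{L,\beta},\A_{L,\beta})$, then there is an isomorphism $\psi\colon\gal(K^{ab}/K)\to\gal(L^{ab}/L)$ such that for every character $\chi'$ of $\gal(L^{ab}/L)$ the functions $L(s,\chi'\circ\psi)$ and $L(s,\chi')$ have the same zeros, with multiplicities, in the half-plane $\re s>(1+\beta)/2$.
\enu{ii} Assume that $\beta=1$, or that $\beta>2\max(\Theta(K^{ab}/K),\Theta(L^{ab}/L))-1$. Then the two pairs are isomorphic if and only if $\gal(K^{ab}/K)\cong\gal(L^{ab}/L)$.
\end{theorem}

Finally we introduce the random system of a second countable abelian profinite group $G$. Take $P=\{1,2,\dots\}$, define $N(n)$ by $\Li(N(n))=n$, and let the elements $g_n$ be independent and uniformly distributed in $G$. By the law of the iterated logarithm, almost surely \eqref{edisc} holds with $\Delta(x)=x^\theta$ for every $\theta>1/2$. Any such sample is a prime system for all $\beta\in(0,1]$. By Lemma~\ref{lflex} and Theorem~\ref{tmain} the isomorphism class of its pair does not depend on the sample. We denote it by $(\MM_{G,\beta},\A_{G,\beta})$.

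\begin{theorem}\label{tgrh}
Let $E/K$ be an abelian extension of a number field, $G=\gal(E/K)$ and $\Theta=\Theta(E/K)$. Then
\enu{i} if $\beta=1$ or $2\Theta-1<\beta<1$, then $(\MM_{E/K,\beta},\A_{E/K,\beta})\cong(\MM_{G,\beta},\A_{G,\beta})$;
\enu{ii} if $0<\beta<2\Theta-1$, then these pairs are not isomorphic.

\smallskip\noindent
In particular, the generalized Riemann hypothesis holds for $E/K$ if and only if the two pairs are isomorphic for all $\beta\in(0,1]$.
\end{theorem}

\bp Part (i) follows from Lemma~\ref{lflex} and Theorem~\ref{tmain}.

For the random system, partial summation in \eqref{edisc} shows that $\sum_n\chi(g_n)N(n)^{-s}$ extends holomorphically to $\re s>1/2$ if $\chi\ne1$, and that for $\chi=1$ it does so after adding $\log(s-1)$. The other terms of $\log\Lambda(s,\chi)$ converge absolutely in this half-plane. So the Euler products of the random system are meromorphic and have no zeros for $\re s>1/2$. If the two pairs are isomorphic, then by Theorem~\ref{tmain} and Lemma~\ref{lzeros} no $L$-function of $E/K$ vanishes for $\re s>(1+\beta)/2$. Hence $\beta\ge2\Theta-1$.
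\ep

\begin{remark}\mbox{\ }
\enu{i} For $E=K=\Q$ there is no randomness in the model, and $\NN$ is the factor generated by the Galois invariant part of the original Bost-Connes algebra. The Riemann hypothesis for $\zeta(s)$ is thus equivalent to the statement that for all $\beta\in(0,1]$ the pair $(\NN,\HH)$ does not change when the $n$th prime is replaced by $\Li^{-1}(n)$.
\enu{ii} Theorem~\ref{tgrh} does not decide the case $\beta=2\Theta-1$ when $1/2<\Theta<1$.
\enu{iii} The seven fields $\Q(\sqrt{-d})$, $d=3,7,11,19,43,67,163$, have class number one and isomorphic abelianized Galois groups \cite{AS}. By Theorem~\ref{ttwo}(ii) and the proof of Theorem~\ref{tmain}, their Hecke von Neumann algebras are isomorphic by isomorphisms that carry the canonical isometries onto the canonical isometries and intertwine the Galois actions. By Theorem~\ref{tnumber} no such isomorphism respects the dynamics. So the time evolution cannot be omitted in that theorem.
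\end{remark}

\bigskip

\end{document}
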